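# Finitely generated characteristic modules and the classification of Volterra type 2+1 dimensional lattices of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habibullin proposed finite generation of characteristic modules as an integrability test for 2+1 dimensional lattices, and verified it for seven Toda and Volterra type lattices. We find all lattices that pass this test in a class containing these seven. The class involves two arbitrary functions and interaction of any finite range, assumed to extend in both directions. The nonlinear lattices that pass correspond to factorizations of $2-T^m-T^{-m}$, or of the pair $1-T^m$, $1-T^{-m}$, where $T$ is the shift.

## 1. Introduction

Characteristic Lie rings are a standard tool for recognizing Darboux integrable hyperbolic systems [2, 3]. They were extended to exponential lattices in [4] and to more general lattices in [1]. In [1] a family of modules is attached to a lattice. These modules are shown to be finitely generated for seven known integrable lattices, and this property is proposed as a classification test.

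Later work used a related test, the existence of Darboux integrable finite reductions. It gave a list of quasilinear lattices [5, 6, 7], necessary conditions for $u_{n,xy}=f(u_{n+1},u_n,u_{n-1})$ [8], and a classification for a prescribed dependence on the differences [9]. A recent account is [10]. These results concern nearest neighbours. We know of no such classification for longer range, or for the Volterra type class of [1, §3].

Here we treat both questions by classifying the lattices
$$
u_{n,y}=p(u_n;v_{n+a},\dots,v_{n+b}),\qquad v_{n,x}=q(v_n;u_{n+c},\dots,u_{n+d}),\qquad n\in\mathbb Z. \tag{1.1}
$$
The functions $p,q$ are meromorphic when all $u_n$ range over one disc and all $v_n$ over another. They depend essentially on $v_{n+a},v_{n+b}$ and on $u_{n+c},u_{n+d}$, respectively. We assume throughout that the lattice is *two-sided*:
$$
a+c<0<b+d. \tag{1.2}
$$
The Volterra type class of [1] is the case $(a,b,c,d)=(0,1,-1,0)$. The choice $p=v_n$ gives the lattices $u_{n,xy}=f(u_{n+c},\dots,u_{n+d},u_{n,y})$. Up to $x\leftrightarrow y$, all seven examples of [1] are of the form (1.1).

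Write $u_n^{(r)}$ for the $r$-th $x$-derivative of $u_n$, and call these variables the *jets*. Let $K$ be the field of meromorphic functions of finitely many jets and $v_n$. The total derivative $D=D_x$ acts on $K$, with $Dv_n=q_n$. The characteristic vector fields in the $y$-direction are
$$
X_i=\frac{\partial}{\partial v_i},\qquad Y=\sum_n\sum_{r\ge0}D^r(p_n)\frac{\partial}{\partial u_n^{(r)}} .
$$
On functions of the jets, $Y$ commutes with $D$. The fields in the $x$-direction are obtained by the *interchange* $(u,y)\leftrightarrow(v,x)$.

**Definition 1** ([1]). The lattice is called *integrable* if every finite set of the fields $(\operatorname{ad}Y)^kX_i$, together with all its multiple commutators, spans a finite dimensional space over $K$, and the same holds in the $x$-direction.

As in [1, Remark 1], finite generation is thus understood near a generic point. Let $L$ be the smallest $K$-space that contains the $X_i$ and is closed under commutators and under $\operatorname{ad}Y$. The condition in the $y$-direction says that every finite subset of $L$ generates a subring of finite dimension over $K$. It is invariant under point transformations $u_n\to\varphi(u_n)$, $v_n\to\psi(v_n)$, and under renumbering of the $v_n$.

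Let $(Tu)_n=u_{n+1}$, and let $P,Q,R,S$ denote Laurent polynomials in $T$. Exponentials of sequences are taken termwise. Theorem 1 below shows that, up to point transformations and the interchange, the integrable lattices (1.1), (1.2) are exactly the linear ones ($p,q$ affine) and the following two families:
$$
\begin{gathered}u_y=Pe^{Qv}+c_1,\qquad v_x=Ru+c_2,\\ PQR=C(2-T^m-T^{-m}),\qquad c_1Q(1)R(1)=0;\end{gathered}\tag{1.3}
$$
$$
\begin{gathered}u_y=Pe^{Qv}+c_1,\qquad v_x=Re^{Su}+c_2,\\ SP=\kappa(1-T^m),\qquad QR=C(1-T^{-m}),\qquad c_1S(1)=c_2Q(1)=0.\end{gathered}\tag{1.4}
$$
Here $m\ge1$, and $c_1,c_2$, $C\ne0$, $\kappa\neq0$ are constants. This contains Theorems 2 and 3 of [1] and supplies their converse. The examples of [1] have $m=1$; compare also [11].

An integer subscript on a function or vector field denotes its translate along the lattice. Components carry upper indices. The *window* of a function is the interval between its first and last variables. We will often use the following facts.

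**Lemma 1.** *Let $\phi(u)$ be a nonconstant function with window $[l',r']$. Let $\xi=\sum_{n=l}^r\xi^n(u_n)\partial_{u_n}$ with $\xi^l\xi^r\neq0$.*

*(a) We have $\xi\phi_j\ne0$ for $j=l-r'$ and $j=r-l'$, and $\xi\phi_j=0$ outside the interval between these values. A combination $\sum_{i=i_1}^{i_2}\lambda^i\phi_i$ with $\lambda^{i_1}\lambda^{i_2}\ne0$ has window $[l'+i_1,r'+i_2]$.*

*(b) If $\xi$ is constant, every constant vector field is a possibly infinite linear combination of the $\xi_j$.*

*(c) If $g\in K$ and $Dg$ depends only on $v$, then $g$ is constant.*

**Proof.** In (a) the extreme variable occurs in one term only. In (b) the coefficients are found recursively in both directions. In (c), the highest derivative in $Dg$ shows that $g=g(v)$. If $v_i$ were the last variable of $g$, then $Dg$ would depend on $u_{i+d}$. ∎

In Section 2 we show that $p$ and $q$ are quasi-polynomials. Section 3 introduces root vector fields and determines the dependence of $p$ on $u_n$ and of $q$ on $v_n$. Section 4 treats the exponential and polynomial cases. In these three sections the lattice is assumed integrable. Section 5 proves sufficiency and states the classification.

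## 2. Characteristic Lie rings and finite dimensional spaces of functions

We will use local coordinates $(s,\zeta)$ of the following kind. The variables $s$ are the $v_n$ and possibly one function $w(u)$. The variables $\zeta$ are certain functions $z$ of the jets, together with all $z^{(r)}=D^rz$. We require that all $\partial/\partial s_i$ belong to $L$, and that
$$
D=\Xi+\sum z^{(r+1)}\partial/\partial z^{(r)},
$$
where $\Xi$ is a vector field in $s$ depending on the undifferentiated $z$ as parameters. A function of $s$ is called *finite* if it lies in a finite dimensional complex space that is invariant under $\Xi$ for all generic values of these parameters.

The next lemma is in the spirit of the Hankel rank criterion for bilinear systems [12].

**Lemma 2.** *For each coordinate $z$, the function $\phi=Y(z)$ is finite for generic fixed $\zeta$.*

**Proof.** By the form of (1.1), all the functions $D^r\phi=Y(z^{(r)})$ involve one finite set of lattice sites. The fields $(\operatorname{ad}\partial_s)^\sigma Y$, $\sigma\neq0$, for the corresponding variables $s$, lie in a finitely generated subring of $L$. Their $z^{(r)}$-components are $\partial_s^\sigma D^r\phi$. Hence the matrix $(\partial_s^\sigma D^r\phi)_{\sigma,r}$ has finite rank. By the Wronskian criterion, the $D^r\phi$ span a finite dimensional space $U$ over the field of functions of $\zeta$.

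The space $U$ is stable under $D$. It is stable under $\partial/\partial z^{(r)}$ for large $r$, since a basis does not involve these variables. The identity $[\partial/\partial z^{(r+1)},D]=\partial/\partial z^{(r)}$ gives stability for all $r\ge0$, and hence under $\Xi$. So a basis of $U$ satisfies a linear system in $\zeta$ with coefficients independent of $s$. Its complex span, as a space of functions of $s$, is therefore independent of $\zeta$. This span contains $\phi$ and is invariant under $\Xi$. ∎

**Remark 1.** Suppose that the variables are split into two groups, and that $\Xi=\Xi_1+\Xi_2$ acts on them separately. Let $\mathcal M$ be a finite dimensional invariant space of finite sums of products. Fixing the second group of variables in all possible ways gives *slices*, which span a finite dimensional space. This space is invariant under $\Xi_1=\Xi-\Xi_2$.

**Proposition 1.** *After a point transformation,*
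$$
p_n=\alpha_n(v)u_n+\beta_n(v),\qquad q_n=\gamma_n(u)v_n+\delta_n(u),
$$
*where $\alpha,\beta,\gamma,\delta$ are quasi-polynomials. If $\gamma\neq0$, then $\gamma,\delta$ are linearly independent and $\alpha,\beta$ are polynomials. The same holds after the interchange.*

**Proof.** Apply Lemma 2 with $s=v$ and $z=u$. Then $p_0$ lies in a finite dimensional space $\mathcal M$ invariant under $\Xi=\sum_{i=a}^bq_i\partial_{v_i}$.

The derivative $\partial\Xi/\partial u_{b+d}$ also preserves $\mathcal M$, and it is a nonzero vector field in $v_b$ alone. So the elements of $\mathcal M$ solve a linear ordinary differential equation in $v_b$, and they are finite sums of products. Use Remark 1 and repeat with $v_{b-1},\dots,v_a$. We obtain $p_0\in\mathcal N^{\otimes(b-a+1)}$, where $\mathcal N$ is a finite dimensional space of functions of one variable, invariant under all fields $q(v;u)\partial_v$.

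The Lie algebra generated by these fields acts faithfully on $\mathcal N$, because $\mathcal N$ contains a nonconstant function. By Lie's theorem on finite dimensional algebras of vector fields on a line [13], in a suitable local coordinate it is
$$
\langle\partial_v\rangle,\qquad \langle\partial_v,v\partial_v\rangle,\qquad\text{or}\qquad\langle\partial_v,v\partial_v,v^2\partial_v\rangle .
$$
In the first case $\mathcal N$ consists of quasi-polynomials. In the other two, $\partial_v=[\partial_v,v\partial_v]$ is nilpotent on $\mathcal N$, so $\mathcal N$ consists of polynomials. The third case is impossible, since $v^2\partial_v$ raises the degree. Now repeat the argument in the $x$-direction. ∎

## 3. Root vector fields

Expand $\mathbf p=\sum p_n\partial_{u_n}$ in *monomials* $e^{\mu(v)}v^\sigma$. Here the *exponent* $\mu$ is a linear form, and $\mu=0$ if $\gamma\ne0$. Monomials with the same exponent are ordered by divisibility. A maximal monomial of $\mathbf p$ is called *leading*, and its coefficient $\eta=\sum\eta^n(u_n)\partial_{u_n}$ is called its *vector*. The *rate* of a monomial is
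$$
f(u)=\sum_i(\mu^i\delta_i+\sigma^i\gamma_i).
$$

The operator $D$ multiplies a monomial by its rate and adds lower monomials. So the coefficient of a leading monomial in $Y$ is the field $E'$ determined by
$$
E'(v_n)=0,\qquad E'(u_n)=\eta^n,\qquad E'D=(D+f)E'\ \text{ on functions of the jets}. \tag{3.1}
$$
If the monomial is not $1$, then $\eta$ has finite support and $E'\in L$. Indeed, only finitely many monomials involve a given $v_i$, so a polynomial in the $\operatorname{ad}X_j$ without constant term maps $Y$ to $e^\mu E'$. In this case we call $E'$ a *root*.

Fix a root $E$ with exponent $\lambda$, vector $\xi$ and rate $h$. Choose coordinates $w,z_n$ on the $u$-space with $\xi=\partial_w$. We take $z_n=u_n$ outside the support of $\xi$, and we take all these coordinates linear if $\xi$ is constant. Choose $H(w,z)$ with $H_w=h$, and put $I=Dw-H$.

By (3.1), $E$ annihilates $z_n$, $I$ and all their derivatives. Thus $E=\partial_w$ in the coordinates $w,v,z_n^{(r)},I^{(r)}$, and Lemma 2 applies with $s=(w,v)$. Since $I$ is a free parameter, finiteness now refers to the fields
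$$
\partial_w,\qquad \Xi=H\partial_w+\sum q_i\partial_{v_i}.
$$

Call a function of $w$ *finite of rate $f$* if it lies in a finite dimensional space invariant under $\partial_w$ and all $H\partial_w+f$. The action of $\Xi$ on monomials is triangular, which gives:

(A) The coefficient of a maximal monomial of a finite function is finite, with the rate of that monomial. In particular, $E'(z_n)$ and $E'(I)$ are finite of rate $f$.

(B) If a nonconstant polynomial $\psi(v_j)$ is finite and $\xi\gamma_j=0$, then $\delta_j$ is finite of rate $0$.

For (B), apply (A) to the coefficient of $v_j^{N-1}$ in $(\Xi-N\gamma_j)\psi$, where $N=\deg\psi$. A rate independent of $w$ is equivalent to rate $0$.

The following computation is classical in nature, cf. [13]. It generalizes the integrality conditions for exponential systems in [3, 8].

**Lemma 3.** *Suppose that a space of dimension $k+1\ge1$ is invariant under $\partial_w$ and all $H\partial_w+f$. Then*
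$$
\xi f=-\tfrac k2\,\xi h+\tau h \tag{3.2}
$$
*with a constant $\tau$. If $k=0$, the space is $\mathbb Ce^{-\tau w}$. If $k\geq1$, then $\xi^2h=\kappa^2h$ with a constant $\kappa$.*

**Proof.** Put $N=k+1$. The space is $e^{-\tau w}\ker M$, where $M=\partial_w^N+A\partial_w^{N-2}+\cdots$ has constant coefficients. With $g=f-\tau H$, invariance means
$$
M(H\partial_w+g)=(H\partial_w+g+NH_w)M .
$$
The coefficient of $\partial_w^{N-1}$ gives $g_w=-\frac k2H_{ww}$. For $N\geq2$, the next coefficient gives $(N^3-N)H_{www}=-24AH_w$. ∎

Call $E$ *regular* if $h$ and $\xi h$ are linearly independent over $\mathbb C$. For a regular root, (3.2) determines a number $k=k(f)$ that depends linearly on $f$. Two consequences follow:

(C) If $E$ is regular, no nonzero function is finite of rate $h$, because $k(h)=-2$. If moreover $\xi f=0$, only constants are finite of rate $f$.

Call $E$ *on-site* at $l$ if $\xi$ is supported at the single site $l$ and $h$ is a nonconstant function of $u_l$ alone.

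**Lemma 4.** *Let $E'$ correspond to a leading monomial with vector $\eta$ and rate $f$.*

*(a) Either $f=h$ and $\eta\in\mathbb C\xi$, or (3.2) holds with an integer $k\ge0$.*

*(b) If $h$ is nonconstant and $E$ is not on-site, then $E$ is regular and $\xi^2h=\kappa^2h$. There are $j\ne0$ with $\xi h_j\neq0$, and $k(h_j)\geq1$ for all of them.*

*(c) Let $E$ be regular, $\xi$ constant and $\xi f=0$. Suppose that $\eta$ is constant, or that $f=0$ and $\eta=\sum(\alpha u_n+c_1)\partial_{u_n}$ with constant $\alpha,c_1$. Then $\eta h=0$.*

*(d) If $E$ is regular and $\gamma=0$, the part of $\mathbf p$ with exponent $\lambda$ is $e^\lambda\xi$.*

**Proof.** (a) Use (A) and Lemma 3, unless all $E'(z_n)$ and $E'(I)$ vanish. In that case $\eta=\rho(u)\xi$ and $(D+f-h)\rho=0$. So $\rho$ is constant and $f=h$.

(b) Such $j$ exist by Lemma 1(a), and (3.2) holds for $f=h_j$. If $k=0$ or $\xi h\in\mathbb Ch$, then $\xi h_j$ is a nonzero multiple of $h$. This would put the window of $h$ inside that of $h_j$, which is impossible.

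(c) We have $E'(I)=(D+f)(\eta w)-\eta H$. In both cases its $w$-derivative is $-\eta h$. This vanishes by (A) and (C).

(d) By (A) and (C), the exponent $\lambda$ occurs neither in $Y(z_n)$ nor in $Y(I)$. The first fact shows that the part in question is $e^\lambda\rho\,\xi$ for some function $\rho$. The second gives $D\rho=0$. ∎

**Lemma 5.** *Let $E$ be on-site at $l$.*

*(a) Nonzero constants are not finite of rate $\theta h$ when $\theta>0$.*

*(b) If a nonconstant function is finite of rate $0$, then $h=Ce^{\kappa w}$ and the function is a polynomial in $1/h$.*

*(c) If $\gamma=0$, the exponent $\lambda$ does not occur in $p_n$ for $n\ne l$.*

**Proof.** In (b) we may add the constants to the invariant space, so $k\geq1$. In (a) and (b), equation (3.2) reads $(\theta+k/2)h_w=\tau h$, with $\theta=0$ in (b). Hence $h=Ce^{\kappa w}$ with $\kappa\neq0$, and we may take $H=h/\kappa$.

For $\theta>0$, the powers of $e^{\kappa w}(\partial_w+\theta\kappa)$ map $1$ to linearly independent functions. This proves (a). The operator $e^{\kappa w}\partial_w$ is an eigenvector of $\operatorname{ad}\partial_w$ with nonzero eigenvalue, so it is nilpotent on the invariant space. This proves (b).

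For (c), apply (A) and part (a) to $p_n=Y(z_n)$, whose coefficients do not depend on $w$. ∎

**Proposition 2.** *The functions $\alpha$ and $\gamma$ are constant.*

**Proof.** Suppose that $\gamma$ is nonconstant. Then $p$ is polynomial in $v$, and all roots have nonconstant rates by Lemma 1(a).

*Case 1: some root $E$ is not on-site.* It is regular by Lemma 4(b). Let $[l,r]$ be the window of $\xi$, and put $j=l-d$ and $n=j-b$. By (1.2) we have $n<l$, so $p_n=Y(z_n)$ is finite.

Among the variables $v_i$ in $p_n$, only $v_j$ has $\xi q_i\ne0$. By Remark 1, some polynomial $\psi(v_j)$ of degree $N\geq1$ is finite. It lies in a finite dimensional module, of degree at most $N$ in $v_j$, over the Lie algebra $\mathfrak s$ generated by $\partial_w$ and all
$$
H\partial_w+(\gamma_jv_j+\delta_j)\partial_{v_j}.
$$

We claim that the projection of $\mathfrak s$ to the $w$-line is injective. Let $(g_1(w)v_j+g_0(w))\partial_{v_j}$ be a nonzero element of its kernel. Multiplication by $g_1$ preserves the finite dimensional space of coefficients of $v_j^N$, so $g_1$ is constant.

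Suppose that the kernel contains such an element with $g_1=0$. Its $N$-th power maps $\psi$ to a multiple of $g_0^N$, so $g_0$ is constant by (C). The commutator with $\Xi$ is then a multiple of $\gamma_j\partial_{v_j}$, so $\xi\gamma_j=0$ by the same argument. Now (B) and (C) give $\xi\delta_j=0$. This contradicts $\xi q_j\neq0$.

Otherwise we may take $g_1=1$, and the commutators of this element with $\partial_w$ and $\Xi$ must vanish. Then $g_0$ is constant and $\delta_j=g_0\gamma_j$, contrary to Proposition 1. The claim is proved.

The projection of $\mathfrak s$ consists of fields $G\partial_w$ with $G'''=\kappa^2G'$. By injectivity, the $v_j$-component at a given $w$ is a linear function of $G,G',G''$ at that point. This linear function does not depend on $w$, since $\mathfrak s$ is stable under $\operatorname{ad}\partial_w$. It contains no term in $G$, since $\partial_w\in\mathfrak s$.

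Thus $\gamma_j$ and $\delta_j$ are constant combinations of $h$ and $\xi h$. They are independent, so $h$ is a combination of them. Hence $h$ depends only on the $u_i$ with $i\le l$. The same argument with $j=r-c$ and $n=j-a>r$ shows that $h$ depends only on the $u_i$ with $i\ge r$. So $E$ is on-site, a contradiction.

*Case 2: all roots are on-site.* By Lemma 1(a), after renumbering we have $\gamma_n=\gamma(u_n)$, and the leading monomials are the powers $v_i^N$. Let $E$ correspond to $v_0^N$, so that $h=N\gamma(u_0)$.

If $v_0$ occurred in some $p_n$ with $n\ne0$, its highest power there would contradict (A) and Lemma 5(a). Hence $a=b=0$, and $d>0$.

Put $j=-d$. Apply (B) to $p_j$ and use Lemma 5(b). We find that $h=Ce^{\kappa w}$ and that $\delta_j$ is a nonconstant polynomial in $1/\gamma(u_0)$. So $q$ is not polynomial in $u$, and $\alpha=0$ by Proposition 1. Therefore, after renaming the constants,
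$$
p_n=p(v_n),\qquad \gamma_n=Ce^{\kappa u_n},
$$
and $q_j$ contains an exponent $\nu$ whose last term is $-N'\kappa u_0$, with $N'\geq1$.

Now work in the $x$-direction, and take a root with exponent $\nu$. Its vector $\eta$ is constant, because $\nu$ is not an exponent of $\gamma$. Its rate is $g=\sum\nu^ip(v_i)$. Since $j\neq0$, Lemma 5(c) shows that this root is not on-site, so it is regular.

By Lemma 4(b) and 4(c), the set $\{i:\eta g_i\ne0\}$ is symmetric about $0$ and has a nonzero element. Its least element is the first site $l$ in the support of $\eta$. So $l<0$ and $k(g_l)\geq1$. On the other hand,
$$
\eta g_l=-N'\,\eta\bigl(\kappa p(v_l)\bigr),
$$
and $\kappa p(v_l)\neq g$ is the rate of a root with exponent $\kappa u_l$. Lemma 4(a) then gives $k(g_l)\le0$, a contradiction.

Thus $\gamma$ is constant. The interchange shows that $\alpha$ is constant. ∎

## 4. Exponential and polynomial lattices

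From now on all roots have constant vectors.

**Proposition 3.** *If $p$ contains a nonzero exponent, the lattice has the form (1.3) or (1.4).*

**Proof.** Here $\gamma=0$, and the rate of a root with exponent $\lambda\ne0$ is the nonconstant function $\lambda(q)$.

Suppose first that all such roots are on-site. After renumbering, $q_n=q(u_n)$ and $b>0$, and all exponents in $p_n$ are multiples of $v_n$ by Lemma 5(c). Take such a root at the site $0$. The function $p_{-b}$ is a nonconstant polynomial in $v_0$. By Remark 1 and (B), $q(u_0)$ is finite of rate $0$, and hence so is $h$. Lemma 5(b) makes $h$ a polynomial in $1/h$, which is absurd.

So we may fix a root $E$ with exponent $\lambda\neq0$ that is not on-site. It is regular and $\xi^2h=\kappa^2h$. Write $\lambda_n=(Qv)_n$. By Lemma 4(d), the translates of $\lambda$ contribute $Pe^{Qv}$ to $p$, for some $P$.

The shift permutes the nonconstant monomials in $u$ freely. Consequently $q$ and $h=Qq$ contain the same orbits of nonconstant monomials.

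*Case $\kappa=0$.* Let $j\ne0$. The constants are finite of rate $h_j$, since $\xi_j(z_n)\neq0$ for some $n$. For $B=[\partial_w,H\partial_w+h_j]$, equation (3.2) gives
$$
[\partial_w+\tau,B]=(\xi h)(\partial_w+\tau),
$$
where $\xi h\neq0$ does not depend on $w$. So $\partial_w+\tau$ is nilpotent on a space containing $1$, and $\tau=0$.

Hence $\xi_ih_j=\frac12a_{ij}\phi_i$, where $\phi_i=\xi_ih_i$ and the $a_{ij}$ are constants. The fields $\xi_i$ commute, so $a_{ij}\,\xi_l\phi_i=a_{lj}\,\xi_i\phi_l$ for all $j$. Distinct rows of $(a_{ij})$ are distinct translates of a finitely supported sequence, so they are not proportional. Thus $\xi_l\phi_i=0$ for $l\neq i$, and also for $l=i$ because $\kappa=0$. By Lemma 1(b), $\phi$ is constant and $h$ is affine. Therefore $q=Ru+c_2$.

Now every root with a nonzero exponent has an affine rate and is regular. By Lemma 4(d), each nonzero exponent $\mu$ has just one root $E_\mu$, with vector $\xi_\mu$ and rate $h_\mu$. Normalize it by $\xi_\mu h_\mu=2$. By Lemma 4(a) and 4(c), every finite set of exponents gives a generalized Cartan matrix $A=(\xi_\mu h_\nu)$.

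We show that $A$ is of finite type, following the idea of [3]. Put $Z_\mu=e^\mu E_\mu$ and $X_\mu=\sum_i\xi_\mu(q_i)X_i$. Then
$$
[D,Z_\mu]=-e^\mu X_\mu,\qquad [X_\mu,Z_\nu]=A_{\mu\nu}Z_\nu,\qquad Z_\nu(e^\mu)=0. \tag{4.1}
$$
Let $\mathfrak g(A)$ be the Kac–Moody algebra with generators $e^\pm_\mu$, and let $\mathfrak n$ be its positive part. We use two facts from [14, Lemma 1.5 and Proposition 4.9]. An element of $\mathfrak n$ that commutes with all $e^-_\mu$ is zero. If $\dim\mathfrak n<\infty$, then $A$ is of finite type.

For a Lie polynomial $\omega$ in the $e^+_\mu$, let $\pi(\omega)$ be the same polynomial in the $Z_\mu$. If $\omega$ is homogeneous of degree at least $2$, then $\pi(\omega)$ annihilates $u$ and $v$, and (4.1) gives
$$
[D,\pi(\omega)]=\sum_\mu e^\mu\,\pi([e^-_\mu,\omega]).
$$
A field that annihilates $u$ and $v$ and commutes with $D$ is zero. By induction on the degree, $\pi$ is therefore well defined on $\mathfrak n$.

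The $K$-linear extension of $\pi$ is injective. Indeed, its kernel is stable under $\nabla=D+\sum e^\mu\operatorname{ad}e^-_\mu$ with the Cartan component omitted, since $\pi(\mathfrak n)$ annihilates $v$. Suppose the kernel has a nonzero element $\omega$. Choose it with the least top degree $r$, with the fewest basis terms in that degree, and with one of these terms having coefficient $1$. Then $\nabla\omega=0$, so the top part $\omega_r$ has constant coefficients.

The case $r=1$ is impossible, because the exponents are distinct. For $r>1$ we have $D\omega_{r-1}=-\sum e^\mu[e^-_\mu,\omega_r]$. By Lemma 1(c), all $[e^-_\mu,\omega_r]$ vanish, so $\omega_r=0$. This proves injectivity.

Integrability now gives $\dim\mathfrak n<\infty$. So $A$ is of finite type, and in particular nonsingular. It follows that distinct nonzero exponents are linearly independent. The identity $\sum\mu^i\lambda_i=\sum\lambda^i\mu_i$ then shows that every nonzero exponent $\mu$ is a translate of $\lambda$.

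We thus have a translation invariant diagram on $\mathbb Z$, with at least one edge, all of whose finite subdiagrams are Dynkin diagrams. Edges of two different lengths would produce a $4$-cycle. A multiple edge would produce two adjacent multiple edges. So all edges are simple and have one length $m$. Since $\xi_jh_i$ is the coefficient of $T^{j-i}$ in $PQR$, we get $PQR=C(2-T^m-T^{-m})$.

*Case $\kappa\neq0$.* Write $h=h^++h^-$ with $\xi h^\pm=\pm\kappa h^\pm$. Both terms are nonzero by regularity. By (3.2),
$$
\xi_ih_j\in\langle h_i^+,h_i^-\rangle\qquad\text{for all }i,j. \tag{4.2}
$$
So $\xi_i(\xi_i^2-\kappa^2)h=0$ for all $i$. All $\xi_i$ therefore annihilate the polynomial factors in $h$, and $h$ is a combination of pure exponentials $e^{\nu(u)}$.

For such an exponent put $\Sigma(\nu)=\{i:\xi_i\nu\ne0\}$. By (4.2), $\nu$ occurs in $h_i$ exactly when $i\in\Sigma(\nu)$. If $\xi h_j$ contains one exponent of $h^+$, it contains all of them. Hence all exponents of $h^+$ have the same set $\Sigma$, and likewise for $h^-$.

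For each $j\in\Sigma(\nu)$, the translate $\nu_{-j}$ occurs in $h$ and has the set $\Sigma(\nu)-j$. So $|\Sigma(\nu)|\le2$. Since $\xi h_j\ne0$ for some $j\neq0$, there is an exponent with $\Sigma(\nu)=\{0,m\}$, $m\geq1$.

Choose the sign of $\kappa$ so that $\nu$ occurs in $h^+$. Then $\nu_{-m}$ occurs in $h^-$, so
$$
\xi_0\nu=\kappa,\qquad \xi_m\nu=-\kappa,\qquad \xi_i\nu=0\ \text{ otherwise}.
$$
The same holds for every exponent of $h^+$, and for the translate by $m$ of every exponent of $h^-$. These equations determine $\nu$ by Lemma 1(b). Hence $h=C(e^{\nu}-\theta e^{\nu_{-m}})$. Direct calculation gives
$$
\xi h_m=-\tfrac\theta2(\xi h+\kappa h),\qquad \xi h_{-m}=-\tfrac1{2\theta}(\xi h-\kappa h). \tag{4.3}
$$
Both $\theta$ and $1/\theta$ are positive integers, so $\theta=1$. Writing $\nu_n=(Su)_n$, we obtain
$$
q=Re^{Su}+c_2,\qquad QR=C(1-T^{-m}),\qquad SP=\kappa(1-T^m),\qquad c_2Q(1)=0 .
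$$

Let $\mu\neq0$ be any exponent of $p$. Its rate is $f=\sum r^ie^{\nu_i}+\mathrm{const}$ with $r\neq0$, and $k(f_j)=(r^{-m-j}-r^{-j})/C$. These numbers have sum zero and are not all zero. By Lemma 4(a), some $f_j$ equals $h$. So $\mu$ is a translate of $\lambda$.

*The polynomial part.* In both cases the terms of $p$ with nonzero exponents add up to $Pe^{Qv}$. Suppose that the remaining part depends on $v$. It then gives a root of rate $0$ with a constant vector $\eta\neq0$. Lemma 4(c) gives $\eta h_j=0$ for all $j$, contrary to Lemma 1(a).

So the remaining part is $\alpha u_n+c_1$, the monomial $1$ is leading, and Lemma 4(c) gives $\sum_n(\alpha u_n+c_1)\partial_{u_n}h=0$. For $\kappa=0$ this means $\alpha=0$ and $c_1Q(1)R(1)=0$. For $\kappa\neq0$ we have $\alpha=0$ by Proposition 1, and it means $c_1S(1)=0$. ∎

**Proposition 4.** *If $\beta$ and $\delta$ are polynomials, they are affine.*

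**Proof.** By the interchange, it suffices to exclude $\deg\delta\ge2$. Choose generic sequences $u^0,v^0$, and form the Jacobi matrices $\Pi=\beta'(v^0)$ and $J=\Pi\,\delta'(u^0)$. They are band matrices with no zero entries on their outer diagonals. For $J$, these are the diagonals $a+c<0$ and $b+d>0$. Let $o$ be the point $u=u^0$, $u^{(r)}=0$ for $r\geq1$.

*Step 1: passing to lowest weights.* Take a root $E$. Its vector $\xi$ and its rate are constant. Let $\mathfrak A$ be the complex Lie algebra generated by the $E_j$ under commutators and $\operatorname{ad}Y$. All these fields annihilate $v$, so we may put $v=v^0$.

Say that a field has *weight* $\rho$ if every term of its $u^{(r)}$-component contains $r-\rho$ differentiations in total. Let $\mathfrak A_0$ be spanned by the lowest weight parts of the elements of $\mathfrak A$. These parts are limits of the elements under the scaling of $x$, and rank cannot increase in a limit. So every finite subset of $\mathfrak A_0$ generates a Lie algebra whose values at $o$ span a finite dimensional space. We will contradict this.

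For a field $G(u)$, let $\widehat G$ be the field of weight $1$ with $\widehat G(u)=0$ and $\widehat G(u^{(r)})=D^{r-1}G$ for $r\geq1$. The lowest part of $E_j$ is $\xi_j$. By Lemma 1(b), we can subtract from $Y$ a locally finite combination of the $E_j$ to obtain
$$
Y'=\alpha\mathcal E+\widehat F+(\text{weights}\ge2),\qquad F=\Pi\,\delta(u)+\mathrm{const}.
$$
Here $\mathcal E$ is the Euler field centred at $o$. The field $Y'$ normalizes $\mathfrak A$.

*Step 2: linear fields.* Let $\mathcal V$ be spanned by the derivatives of positive order of $\sum\delta_n\partial_{u_n}$ along the $\xi_j$. Commuting $Y'$ with the $E_j$, and using $[E_j,\mathcal E]=E_j$, we see that $\widehat{\Pi G}\in\mathfrak A_0$ for all $G\in\mathcal V$.

By Lemma 1, $\mathcal V$ is stable under all $\partial_{u_i}$ and contains a nonconstant element. Hence it contains an affine field $B'u+g$, with $B'\neq0$ a finite matrix, and it contains all columns of $B'$. Let $g'$ be a nonzero column. The combination $\sum g'^{\,i}(B'u+g)_i$ has a nonzero linear part $Bu$. Its constant term equals $\sum g^ig'_i$, which lies in $\mathcal V$.

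The columns of $B$ also lie in $\mathcal V$, so $B_n(u-u^0)\in\mathcal V$ for all $n$. Put $A_n=\Pi B_n$.

*Step 3: commutators with $J$.* We claim that, for all $t\geq0$, the algebra $\mathfrak A_0$ contains a field of weight $t+1$ that vanishes at $o$ and has linear part
$$
u^{(r)}\mapsto A_{n,t}\,(u-u^0)^{(r-t-1)},\qquad A_{n,t}=(\operatorname{ad}J)^tA_n .
$$

If $\alpha=0$, then $\widehat F$ normalizes $\mathfrak A_0$. Every sequence is a locally finite combination of the vectors $\Pi g'_j$, because the outer diagonals of $\Pi$ have no zeros. Hence $\widehat{F-F(u^0)}$ also normalizes $\mathfrak A_0$. It vanishes at $o$ and its linear part is given by $J$. The claim follows from Step 2.

If $\alpha\neq0$, then $\mathcal E$ normalizes $\mathfrak A_0$. Each weight part has bounded polynomial degree, so $\mathfrak A_0$ is also graded by the degree at $o$. Let a linear field $Z$ be the lowest part of $Z+Z'+\dots\in\mathfrak A$, where $Z'$ has the next weight. Commuting with $Y'$ gives $[\widehat F,Z]+\alpha[\mathcal E,Z']\in\mathfrak A_0$. The linear part of this field is the commutator of $Z$ with the linear part of $\widehat F$. The claim follows by induction.

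*Step 4: an infinite chain.* Let the first and last nonzero columns of $A_n$ be $\mathbf a_n$ and $\mathbf b_n$, in positions $n+s$ and $n+s'$. Their supports lie within a bounded distance of $n$. By (1.2), the first column of $A_{n,t}$ is a nonzero multiple of $\mathbf a_n$, in position $n+s-t|a+c|$. Its last column is a nonzero multiple of $\mathbf b_n$, in position $n+s'+t(b+d)$.

Fix a large $N$, and let $\mathbf x\neq0$ be a finite vector supported in $(-\infty,0]$. There are $t\geq0$ and $n\in[N,N+|a+c|)$ for which the first column of $A_{n,t}$ meets the last entry of $\mathbf x$. Then $A_{n,t}\mathbf x$ is a nonzero multiple of $\mathbf a_n$, which is supported in $[0,\infty)$.

In the same way, a vector supported in $[0,\infty)$ is mapped to a nonzero multiple of some $\mathbf b_n$ with $n\in(-N-b-d,-N]$. This vector is supported in $(-\infty,0]$.

Starting from a suitable $\xi_j$, we can alternate these two steps forever, using only finitely many matrices $A_{n,t}$. The corresponding iterated commutators in $\mathfrak A_0$ have nonzero values at $o$, in derivatives of strictly increasing order. These values are linearly independent, which contradicts Step 1. ∎

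## 5. Classification of Toda and Volterra type lattices

**Theorem 1.** *A two-sided lattice (1.1) is integrable in the sense of Definition 1 if and only if, up to a point transformation and the interchange, it is linear or has the form (1.3) or (1.4).*

**Proof.** Necessity follows from Propositions 1–4. For a linear lattice, all the fields $(\operatorname{ad}Y)^kX_i$ have constant coefficients and commute, so it is integrable.

For (1.3) and (1.4) we have
$$
Y=\sum_je^{\lambda_j}E_j+c_1\sum_n\partial_{u_n},\qquad\lambda_j=(Qv)_j .
$$
The $E_j$ commute with the $X_i$. They also commute with the last term, by the condition on $c_1$. It is therefore enough to show that finitely many $E_j$ generate a finite dimensional complex Lie algebra.

Let $E,E'$ be two of these fields, with vectors $\xi,\xi'$ and rates $h,h'$. Put $W_1=[E,E']$ and $W_2=[E,W_1]$. Both annihilate $u$. By (3.1), on functions of the jets,
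$$
\begin{aligned}
W_1D&=(D+h+h')W_1+(\xi h')E'-(\xi'h)E,\\
W_2D&=(D+2h+h')W_2+\xi(h+2h')\,W_1+(\xi^2h')E'-(\xi\xi'h)E .
\end{aligned}
$$
If the distance between the two sites is not $0$ or $m$, then $\xi h'=\xi'h=0$, and so $W_1=0$. At distance $m$ we have
$$
\xi(h+2h')=-\epsilon h,\qquad\xi^2h'=\epsilon\,\xi h',\qquad\xi\xi'h=\epsilon\,\xi'h,
$$
where $\epsilon=0$ for (1.3), and $\epsilon=\pm\kappa$ for (1.4) by (4.3). Hence
$$
(W_2-\epsilon W_1)D=(D+2h+h')(W_2-\epsilon W_1),
$$
which gives $W_2=\epsilon W_1$.

Filter the algebra by the length of commutators. The associated graded algebra satisfies the Serre relations for a finite union of Dynkin diagrams of type $A$. By Serre's theorem [14, Theorem 9.11], it is a quotient of the positive part of the corresponding semisimple algebra. So it is finite dimensional.

The family (1.4) is invariant under the interchange, after replacing $R,S$ by $RT^m,T^{-m}S$. It remains to treat (1.3) in the $x$-direction. There the characteristic field is
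$$
\widetilde Y=\sum_nq_n\partial_{v_n}+\sum_jZ_j+c_1R(1)\sum_n\frac{\partial}{\partial v_{n,y}},
$$
where $Z_j(u)=Z_j(v)=0$ and $Z_j(D_y^rv)=D_y^{r-1}(e^{\lambda_j})\,R\xi_j$ for $r\geq1$. If the last term is present, then $Q(1)=0$, so this term commutes with the $Z_j$.

After normalization, the $Z_j$ satisfy (4.1) on functions of $v$ and its $y$-derivatives, with $D_y$ in place of $D$ and a Cartan matrix of type $A$. As in the proof of Proposition 3, finitely many of them generate a quotient of the finite dimensional algebra $\mathfrak n$. The $\partial_{v_i}$ act on the $Z_j$ by scalars, and the $\partial_{u_i}$ commute with them. Every field $(\operatorname{ad}\widetilde Y)^k\partial_{u_i}$ lies in the $K$-span of such a quotient and finitely many $\partial_{u_j},\partial_{v_j}$. This span is closed under commutators, which completes the proof. ∎

We now specialize to the two types of lattices considered in [1].

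**Theorem 2.** *(a) Consider a lattice $u_{n,y}=p(u_n,v_{n+1},v_n)$, $v_{n,x}=q(v_n,u_n,u_{n-1})$, with $p$ depending on both $v_{n+1},v_n$ and $q$ on both $u_n,u_{n-1}$. It is integrable if and only if, up to point transformations, scalings of $x,y$, renumbering and the interchange, it is linear or one of*
$$
\begin{aligned}
u_{n,y}&=e^{v_{n+1}}-e^{v_n}+c_1, & v_{n,x}&=u_n-u_{n-1}+c_2;\\
u_{n,y}&=e^{v_{n+1}-v_n}+c_1, & v_{n,x}&=u_n-u_{n-1}+c_2;\\
u_{n,y}&=e^{v_{n+1}}-e^{v_n}, & v_{n,x}&=e^{u_n}-e^{u_{n-1}};\\
u_{n,y}&=e^{v_{n+1}-v_n}+c_1, & v_{n,x}&=e^{u_n-u_{n-1}}+c_2 .
\end{aligned}
$$

*(b) Consider a lattice $u_{n,xy}=f(u_{n+c},\dots,u_{n+d},u_{n,y})$ with $c<0<d$ and essential extreme arguments. It is integrable in the sense of [1, Definition 1] if and only if $f$ is affine or the lattice is one of*
$$
\begin{aligned}
u_{xy}&=Pe^{Qu}+c_1,\qquad PQ=C(2-T^m-T^{-m}),\quad c_1Q(1)=0;\\
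u_{n,xy}&=(u_{n,y}-c_1)\bigl(C(u_{n+m}-2u_n+u_{n-m})+c_2\bigr);\\
u_{n,xy}&=C(u_{n,y}-c_1)\bigl(e^{\kappa(u_{n+m}-u_n)}-e^{\kappa(u_n-u_{n-m})}\bigr).
\end{aligned}
$$

**Proof.** (a) Here $m=1$, and both $p$ and $q$ have windows of two sites. It remains to distribute the factors $T-1$ among $P,Q,R,S$.

(b) Put $v_n=u_{n,y}$. In the $y$-direction, the fields of [1, Definition 1] are our $X_i$ and $Y$. In the $x$-direction, they are $\partial/\partial u_{i,x}$ and $\widetilde Y+\sum u_{i,x}\partial_{u_i}$, whose commutator is $\partial_{u_i}$. So the ring of [1] is ours, with scalars extended and the $\partial/\partial u_{i,x}$ adjoined. The two definitions are therefore equivalent.

Apply Theorem 1 with $a=b=0$. Let $\varphi(u)$ be the original variable, expressed through the variable $u$ of the normal form. Then $\varphi'(u)p(u,v)$ must be a function of $v$ alone, so $\varphi$ is affine and $\alpha=0$. Eliminating $v$ from the interchanged form of (1.3), from (1.3) itself and from (1.4) gives the three families. ∎

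Up to scalings and the constant $c_1$, the first family in (b) has one member for each of the $3^m$ monic divisors of $(T^m-1)^2$. For $m=1$ these are the three familiar forms of the Toda lattice.

## Conclusions

For two-sided lattices (1.1) of any range, the test of [1] has an exact answer. In (1.3), the variable $Qv$ satisfies $m$ uncoupled copies of the Toda lattice. In (1.4), the variables $Qv$ and $Su$ satisfy $m$ uncoupled copies of the Volterra lattice. Thus every nonlinear lattice in this class that passes the test is carried to a classical integrable model by a linear difference substitution. This confirms, within the class, the proposal of [1] that finite generation is an adequate criterion of integrability.

Condition (1.2) cannot simply be dropped, as uncoupled Liouville equations show. We have not classified one-sided lattices. Nor does the class (1.1) contain the lattice with the term $u_{n,x}u_{n,y}$ studied in [5], so the general problem discussed in [10] lies outside the present result.
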